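\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\noindent{\em Proof: }}
\newcommand{\ep}{\hfill$\square$\medskip}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The sharp range in the regularity problem]{The sharp range of exponents in the $L^p$-regularity problem for Dahlberg-Kenig-Pipher operators on $\R^n_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regularity problem for a weak Dahlberg-Kenig-Pipher operator on $\R^n_+$ is known to be solvable in $L^p$ for some $p>1$. We determine how $p$ depends on a suitably normalized Carleson norm $M$. Let $p_M$ solve $\log\frac p{p-1}-\frac1p=\frac{M^2}4$. We prove solvability for $1<p<1+c(p_M-1)$, where $c$ depends only on dimension and ellipticity, and for all $1<p<p_M$ if the coefficients have vanishing oscillation. For every $M>0$, solvability fails at $p_M$ for a continuous scalar coefficient arbitrarily close to $1$. We also extend solvability from a Carleson condition on the $L^2$ oscillation of the coefficients to one on their $L^1$ oscillation, and show that no exponent below $1$ suffices.
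\end{abstract}

\maketitle

\noindent{\bf Keywords:} regularity problem, Dahlberg-Kenig-Pipher operators, elliptic measure, sharp reverse H\"older inequality.

\medskip\noindent{\bf AMS classification:} 35J25, 42B37, 31B25.

\tableofcontents

\section{Introduction}

Boundary value problems with $L^p$ data for a real elliptic operator $L=-\diver A\nabla$ can fail for every $p<\infty$ if $A$ oscillates too much near the boundary \cite{CFK81,MM81}. The Carleson measure condition of Dahlberg, Kenig and Pipher (DKP) rules this out. Under that condition the Dirichlet problem is solvable in some $L^p$ \cite{KP01}, and in any prescribed $L^p$ if the Carleson norm is small enough \cite{DPP07}.

In the regularity problem, the data have one derivative in $L^p$. The case of small norms was solved in \cite{DPR17}. For large norms, solvability for some $p>1$ is due to Dindo\v s, Hofmann and Pipher \cite{DHP23} and, independently and in much rougher domains, to Mourgoglou, Poggi and Tolsa \cite{MPT}. Feneuil \cite{Fen} gave a short proof in the half-space. He also weakened the hypothesis, measuring the oscillation of $A$ on Whitney regions in $L^2$ instead of $L^\infty$.

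These theorems do not say how large $p$ can be. By \cite{Shen07}, this is a question about the reverse H\"older exponent of the elliptic measure of $L^*$. Quantitative bounds in terms of the Carleson norm are known for the Green function \cite{DLM22} and for the $A_\infty$ character of the elliptic measure \cite{BTZ23,BES}. They involve unspecified constants, and so do not locate the critical exponent.

We find that exponent here. For example, let $a$ be a uniformly continuous function on $\R^n_+$, bounded above and below by positive constants and constant for large $t$, such that
\[\fint_Q\int_0^{\ell(Q)}|\nabla\log a|^2\,t\,dt\,dx\le M^2\qquad\text{for all cubes }Q\subset\R^{n-1}.\]
Then the regularity problem for $-\diver a\nabla$ is solvable in $L^p$ whenever $\log\frac p{p-1}-\frac1p>\frac{M^2}4$, and for some such $a$ it is solvable for no other $p$. We also find the smallest Lebesgue exponent with which the oscillation of $A$ can be measured.

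\subsection{Precise statements}
Let $n\ge2$ and $\R^n_+=\{X=(x,t):x\in\R^{n-1},\,t>0\}$. The matrix $A$ is real, measurable, not necessarily symmetric, and satisfies
\[|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|,\qquad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2.\]
We write $L^*=-\diver A^T\nabla$, $p'=p/(p-1)$, $B_X=B(X,t/2)$, $\Gamma(x)=\{(y,t):|y-x|<t\}$, and
\[\cN(g)(x)=\sup_{\Gamma(x)}|g|,\qquad\widetilde\cN(g)(x)=\sup_{X\in\Gamma(x)}\Big(\fint_{B_X}|g|^2\Big)^{1/2}.\]
For $f\in C_0^\infty(\R^{n-1})$, $u_f$ is the solution of $Lu=0$ given by the elliptic measure. It has finite energy.

\begin{definition}
Let $1<p<\infty$. We write $(D_p)_L$ if $\|\cN(u_f)\|_p\le C\|f\|_p$ for all $f\in C^\infty_0(\R^{n-1})$. We write $(R_p)_L$ if $\|\widetilde\cN(\nabla u_f)\|_p\le C\|\nabla f\|_p$ for all such $f$.
\end{definition}

Cubes $Q\subset\R^{n-1}$ have sides parallel to the axes, and $T(Q)=Q\times(0,\ell(Q))$. We write $g\in CM(M)$, or $g\in CM$ when $M$ is irrelevant, if
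\[\iint_{T(Q)}|g|^2\,\frac{dx\,dt}t\le M^2|Q|\qquad\text{for every }Q.\]
For $q>0$, set
\[\alpha_q(X)=\inf_{A_0\text{ constant}}\Big(\fint_{B_X}|A-A_0|^q\Big)^{1/q}.\]
The weak-DKP operators of \cite{Fen} are those with $\alpha_2\in CM$. The condition $\alpha_1\in CM$ is strictly weaker. For instance, if $A=2I$ on the strips $2^{-j}<t<2^{-j}(1+1/j)$, $j\geq 1$, and $A=I$ elsewhere, then $\alpha_q\approx j^{-1/q}$ for $t\approx2^{-j}$. We say that $A$ has \emph{vanishing oscillation} if $\sup_x\alpha_1(x,t)\to0$ both as $t\to0$ and as $t\to\infty$.

An exact threshold requires a normalization of the Carleson norm. Ours measures how far a multiple of $t$ is from being a solution.

\begin{definition}
A \emph{gauge} is a pair of locally Lipschitz functions $m:\R^n_+\to[\Lambda^{-1},\Lambda]$ and $\beta:\R^n_+\to\R^{n-1}$ with $|\beta|\le\Lambda^2$. The \emph{defect} of $A$ in this gauge is
\[\bd=A\nabla(tm)-e_n-\big(\partial_t(t\beta),-\diver_x(t\beta)\big).\]
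Its length is given by $|\bd|_A^2=(mA^s)^{-1}\bd\cdot\bd$, where $A^s=(A+A^T)/2$.
\end{definition}

There are three basic examples.
\begin{enumerate}
\item If $A=aI$, the gauge $(1/a,0)$ gives $|\bd|_A=t|\nabla\log a|$.
\item The gauge $(1,0)$ gives $\bd=(A-I)e_n$. This covers the Carleson perturbations of the Laplacian considered in \cite{FKP91}.
\item If $\alpha_2\in CM(M)$, there is a gauge with $|\bd|_A\in CM(C_{n,\Lambda}M)$; see Subsection \ref{SSosc}. So the next theorem applies to every weak-DKP operator.
\end{enumerate}

The function
\[h(p)=\log\frac p{p-1}-\frac1p=\sum_{j\ge2}\frac1{jp^j}\]
decreases from $\infty$ to $0$ on $(1,\infty)$. For $M>0$, define $p_M$ by $h(p_M)=M^2/4$. Then $p_M\sim\sqrt2/M$ as $M\to0$, and $p_M-1\sim e^{-1-M^2/4}$ as $M\to\infty$.

\begin{theorem}\label{Th1}
Let $M>0$. Suppose that $\alpha_1\in CM$, with any norm, and that $|\bd|_A\in CM(M)$ in some gauge.
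\begin{enumerate}[(a)]
\item $(R_p)_L$ holds for $1<p<1+c(p_M-1)$, where $c=c(n,\Lambda)>0$.
\item If $A$ has vanishing oscillation, $(R_p)_L$ holds for all $1<p<p_M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Th2}
If $\alpha_1\in CM(M)$, then $(R_p)_L$ holds for $1<p<p_{C_0M}$, where $C_0=C_0(n,\Lambda)$.
\end{theorem}

Each of the two theorems contains the solvability theorem of \cite{Fen} on $\R^n_+$. The next one shows that they are optimal.

\begin{theorem}\label{Th3}
Let $n\ge2$.
\begin{enumerate}[(a)]
\item For all $M,\epsilon>0$ there is a uniformly continuous $a\in C^\infty(\R^n_+)$, equal to $1$ for $t=0$ and for $t\ge1$, such that
\[|\log a|+t|\nabla\log a|\le\epsilon,\qquad t\nabla\log a\in CM(M),\]
and such that, for $L=-\diver a\nabla$, $(R_p)_L$ holds if and only if $p<p_M$.
\item For every $M>0$ there is a weak-DKP operator, with ellipticity depending on $M$, such that $|\bd|_A\in CM(M)$ in some gauge and $(R_7)_L$ fails.
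\item There is a symmetric $A$ such that $\alpha_q\in CM$ for every $q\in(0,1)$ and $(R_p)_L$ fails for every $p\in(1,\infty)$.
\end{enumerate}
\end{theorem}

By (a), the range in Theorem \ref{Th1}(b) is exact for every $M$ and $n$. Also, for fixed $\Lambda>1$, the length of the range in Theorem \ref{Th1}(a), which is comparable to $(1+M^{-1})e^{-M^2/4}$, is optimal up to a constant factor. By (b), that factor must depend on $\Lambda$, and vanishing oscillation cannot be dropped from Theorem \ref{Th1}(b). We do not determine the best $c(n,\Lambda)$, and we treat only the half-space.

\medskip

Several ideas come from earlier work. The gauge encodes the normalization of one row of the matrix in \cite{KP01}. Logarithms of positive solutions are used for related estimates in \cite{Fen23,FLM}, and our constant $1/4$ is the one in Girsanov's entropy formula. The function $h$ gives the sharp reverse H\"older exponent of $A_\infty$ weights on the line \cite{Vas04}; see \cite{Kaz94} for martingale counterparts. Our extremal example combines lacunary layers, as in \cite{MM81}, with an Az\'ema-Yor stopping time \cite{AY79}. The passage from $L^2$ to $L^1$ oscillation is analogous to the one made in \cite{DK17} for Dini conditions. The duality scheme for $(R_p)_L$ is that of \cite{KP95,Fen}, with local correctors replacing the change of variables and the perturbation theorem.

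Section \ref{S2} gathers the tools, Section \ref{S3} proves Theorems \ref{Th1} and \ref{Th2}, and Section \ref{S4} proves Theorem \ref{Th3}. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $n$ and $\Lambda$. Double integrals without a domain are over $\R^n_+$.

\section{Preliminaries}\label{S2}

\subsection{The elliptic measure with pole at infinity}
Let $\omega^X$ be the elliptic measure of $L^*$. We use the following classical facts; see \cite{JK82,Ken94}, \cite{KKPT00} for non-symmetric matrices, and \cite{BTZ23,DFM23} for the pole at infinity.
\begin{itemize}
\item[(E1)] Up to a constant factor, there is a unique positive solution $U$ of $LU=0$ vanishing continuously on $\R^{n-1}$. The formula
\[\int\varphi(x,0)\,d\omega(x)=-\iint A\nabla U\cdot\nabla\varphi,\qquad\varphi\in C_0^\infty(\R^n),\]
defines a measure $\omega$, which is doubling with a constant $C(n,\Lambda)$.
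\item[(E2)] Let $Q=[0,1]^{n-1}$ and normalize $\omega(Q)=1$. Then $d\omega^X/d\omega$ is bounded and H\"older continuous on $Q$, with bounds depending only on $n$, $\Lambda$ and $X$.
\item[(E3)] $(D_{p'})_{L^*}$ holds if and only if $\omega\in RH_p$. This means that $d\omega=k\,dx$ and $(\fint_Qk^p)^{1/p}\le C\fint_Qk$ for some $C$ and all $Q$. Moreover, $(R_p)_L$ implies $(D_{p'})_{L^*}$.
\item[(E4)] A solution with bounded, compactly supported data is $O(|X|^{-\theta})$ at infinity, where $\theta=\theta(n,\Lambda)>0$.
\end{itemize}

\begin{proposition}\label{Pcomp}
If the matrices $A_i$ have a common ellipticity constant and $A_i\to A$ a.e., then $\omega_i\to\omega$ weakly, under the normalization $U_i(0,1)=U(0,1)=1$.
\end{proposition}

\bp By the boundary Harnack, H\"older and Caccioppoli inequalities, the $U_i$ are bounded in a H\"older space and in $W^{1,2}$ on every half-ball. Every subsequential limit is a positive solution for $A$ vanishing on the boundary, hence equals $U$. Thus $A_i\nabla U_i\to A\nabla U$ weakly in $L^2$ of every half-ball, and we pass to the limit in (E1). \ep

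\subsection{Duality and Carleson inequalities}
Let $W^{1,2}_0$ be the completion of $C_0^\infty(\R^n_+)$ for the norm $\|\nabla\cdot\|_2$. For $K\Subset\R^n_+$, set
\[\cA(g)(x)=\Big(\iint_{\Gamma(x)}|g|^2\frac{dy\,dt}{t^n}\Big)^{1/2},\qquad\cN_{1,K}(g)(x)=\sup_{X\in\Gamma(x)\cap K}\fint_{\frac12B_X}|g|.\]
The next statement is the theorem of \cite[\S2.1]{Fen} applied to a gradient. It goes back to \cite{KP95} and \cite[\S4]{DFM23}.

\begin{theorem}\label{Thdual}
Assume $(D_{p'})_{L^*}$. There is a constant $C$ such that, for all $z\in W_0^{1,2}$ and $K\Subset\R^n_+$, some $v\in W_0^{1,2}$ satisfies
\[\|\cA(t\nabla v)\|_{p'}\le C,\qquad\|\cN_{1,K}(\nabla z)\|_p\le2\iint A\nabla z\cdot\nabla v.\]
\end{theorem}

For $\gamma\in CM(M)$, Carleson's embedding and \cite[\S2.2]{Fen} give
\begin{equation}\label{Carl}
\iint\frac{\gamma^2|g|}t\lesssim M^2\int\cN(g),\qquad\iint\frac{|\gamma g_1g_2|}t\lesssim M\int\cN(g_1)\cA(g_2).
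\end{equation}
The harmonic extension $F_0$ of $f\in C_0^\infty(\R^{n-1})$ satisfies \cite[\S2.5]{Fen}
\begin{equation}\label{Lap}
\|\cN(\nabla F_0)\|_p+\|\cA(t\nabla^2F_0)\|_p\le C_p\|\nabla f\|_p,\qquad1<p<\infty.
\end{equation}
We use freely that changing the aperture of the cones gives equivalent $L^p$ norms.

\subsection{Coefficients with $L^1$ oscillation}\label{SSosc}
Tile each layer $\{2^j\le t<2^{j+1}\}$ by dyadic cubes $W$ of side $2^{j-j_0}$, called Whitney cubes. Let $W^*$ be the concentric ball whose radius is the diameter of $W$. Fix $j_0=j_0(n)$ so large that $W^*\subset\frac12B_X$ for all $X\in W$. The balls $W^*$ have bounded overlap.

Take $0\le\varrho\in C_0^\infty(B(0,1/8))$ with integral $1$, and set $\bar A(X)=\int A(X+tY)\varrho(Y)\,dY$. This matrix is smooth and has the same ellipticity as $A$. If $A_X$ is the mean of $A$ on $B_X$, then
\begin{equation}\label{Abar}
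\sup_{\frac12B_X}\big(|\bar A-A_X|+t|\nabla\bar A|\big)\lesssim\fint_{B_X}|A-A_X|\le2\alpha_1(X).
\end{equation}
The \emph{canonical gauge} is defined by $m=1/\bar A_{nn}$ and $(\beta,1)=m\bar Ae_n$. In it,
\[\bd=(A-\bar A)\nabla(tm)+t\bar A\nabla m-t(\partial_t\beta,-\diver_x\beta),\]
so that
\begin{equation}\label{can}
|\bd|\lesssim|A-\bar A|+t|\nabla\bar A|.
\end{equation}
Hence $\int_W|\bd|^2\lesssim\int_W\alpha_2^2$, which justifies example (3) of the introduction.

The Cauchy-Schwarz inequality would give the next estimate with $\alpha_2$. We obtain $\alpha_1$ by using the equation.

\begin{proposition}\label{Pflux}
If $v\in W^{1,2}(W^*)$ solves $L^*v=0$ in $W^*$, then
\[\fint_W|A-\bar A||\nabla v|\lesssim\big(\inf_W\alpha_1\big)\Big(\fint_{W^*}|\nabla v|^2\Big)^{1/2}.\]
\end{proposition}

\bp Fix $X\in W$, and write $\alpha=\alpha_1(X)$ and $E=(A-A_X)^T$. Rescale $W^*$ to the unit ball $B$ and normalize $\|\nabla v\|_{L^2(B)}=1$. Since $E$ is bounded, $\|E\|_{L^2(B)}^2\lesssim\|E\|_{L^1(B)}\lesssim\alpha$. By \eqref{Abar}, it suffices to show $\int_{\frac12B}|E||\nabla v|\lesssim\alpha$.

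Let $z\in W_0^{1,2}(B)$ solve $-\diver A_X^T\nabla z=\diver(E\nabla v)$. Then $v_0=v-z$ solves a constant coefficient equation and has bounded energy, so $|\nabla v_0|\lesssim1$ on $\frac34B$. The solution $y\in W^{1,2}_0(B)$ of $-\diver A_X\nabla y=g$ satisfies $\|\nabla y\|_\infty\lesssim\|g\|_\infty$. By duality,
\[\|z\|_{L^1(B)}\lesssim\|E\nabla v\|_{L^1(B)}\lesssim\alpha^{1/2}.\]

We also have $L^*z=\diver(E\nabla v_0)$. Let $z_1\in W_0^{1,2}(\frac34B)$ solve this same equation in $\frac34B$, so that $\|z_1\|_{W^{1,2}}\lesssim\alpha^{1/2}$. Then $z-z_1$ is an $L^*$-solution in $\frac34B$ with $L^1$ norm $O(\alpha^{1/2})$. The Moser and Caccioppoli inequalities now give $\|\nabla z\|_{L^2(\frac12B)}\lesssim\alpha^{1/2}$. Therefore
\[\int_{\frac12B}|E||\nabla v|\le\|E\|_{L^1(B)}\|\nabla v_0\|_{L^\infty(\frac12B)}+\|E\|_{L^2(B)}\|\nabla z\|_{L^2(\frac12B)}\lesssim\alpha.\]
\ep

\subsection{Entropy and reverse H\"older inequalities}
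For a dyadic cube $Q$ and $J\ge0$, let $k_{Q,J}$ be the function on $Q$ equal to $\frac{\omega(Q')|Q|}{\omega(Q)|Q'|}$ on each dyadic subcube $Q'$ of side $2^{-J}\ell(Q)$. Set
\[\Ent(Q)=\sup_J\fint_Q\log\frac1{k_{Q,J}}\,dx,\qquad\sigma(Q)=\log\max_Q k_{Q,1}.\]
The integral is nondecreasing in $J$ by Jensen's inequality, and $0\le\sigma(Q)\le(n-1)\log2$.

\begin{proposition}\label{Pweight}
Suppose that $\Ent(Q)\le\kappa$ and $\sigma(Q)\le\sigma$ for all dyadic $Q\subset Q_0$ with $\ell(Q)\ge2^{-J}\ell(Q_0)$. If $\kappa+\sigma<h(p)$, then
\[\fint_{Q_0}k_{Q_0,J}^p\le\frac{p'}{h(p)-\kappa-\sigma}.\]
\end{proposition}

\bp Take $|Q_0|=1$ and $k=k_{Q_0,J}$. Let $k^*\ge1$ be the dyadic maximal function of $k$ on $Q_0$. For $\lambda\ge1$, the set $\{k^*>\lambda\}$ is a disjoint union of cubes on which $\lambda<\fint k\le e^\sigma\lambda$, and so $\fint\log k\ge\log\lambda-\kappa$ on each of them. For $\lambda<1$ this set is $Q_0$. Hence, for all $\lambda>0$,
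\[\int_{\{k^*>\lambda\}}\Big(\log\frac k\lambda+\kappa\Big)\ge0,\qquad\int_{\{k^*>\lambda\}}\Big(1-e^{-\sigma}\frac k\lambda\Big)\ge-\frac{\mathbf 1_{\lambda<1}}\lambda.\]
Add these and integrate against $p\lambda^{p-1}d\lambda$. With $y=k/k^*$, we get
\[\int_{Q_0}(k^*)^p\Big(\log y+\frac1p+\kappa+1-p'e^{-\sigma}y\Big)\ge-p'.\]
Since $\log y+1-p'e^{-\sigma}y\le\sigma-\log p'$ for all $y>0$, the bracket is at most $\kappa+\sigma-h(p)$. \ep

\section{Proof of the main theorems}\label{S3}

\subsection{From the Dirichlet problem to the regularity problem}

\begin{theorem}\label{ThDR}
If $\alpha_1\in CM$ and $1<p<\infty$, then $(D_{p'})_{L^*}$ implies $(R_p)_L$.
\end{theorem}

\bp In this proof, constants may depend on $L$ and $p$. Let $F_0$ be the harmonic extension of $f\in C_0^\infty(\R^{n-1})$, and set
\[g=-\frac{\bar A\nabla F_0\cdot e_n}{\bar A_{nn}},\qquad F=F_0+tg,\qquad V=\bar A(\nabla F_0+ge_n).\]
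Then $V=(V',0)$ is horizontal and $\bar A\nabla F=V+t\bar A\nabla g$. Let $G$ be the function equal to $\sup_{W^*}(|\nabla F_0|+t|\nabla^2F_0|)$ on each $W$. Interior estimates and \eqref{Lap} give $\|\cN(G)\|_p\lesssim\|\nabla f\|_p$. By \eqref{Abar},
\[|\nabla F|\lesssim G,\qquad t|\nabla V|+t|\nabla g|\lesssim\alpha_1|\nabla F_0|+t|\nabla^2F_0|.\]
The functions $g$, $t\nabla g$, $V$ and $t\nabla V$ lie in $L^2(\R^n_+)$. In particular $tg\in W_0^{1,2}$.

For $v\in C_0^\infty(\R^n_+)$, integration by parts in $t$ and then in $x$ gives
\[\iint V\cdot\nabla v=\iint t\big((\diver_xV')\partial_tv-\partial_tV'\cdot\nabla_xv\big).\]
By density this holds for $v\in W_0^{1,2}$. Thus
\begin{equation}\label{smooth}
\Big|\iint\bar A\nabla F\cdot\nabla v\Big|\lesssim\iint(\alpha_1G+t|\nabla^2F_0|)|\nabla v|.
\end{equation}

To treat $A-\bar A$, define $\zeta_W\in W_0^{1,2}(W^*)$ by requiring that
\[\mathcal L_W(\varphi):=\int_W(A-\bar A)\nabla F\cdot\nabla\varphi+\int_{W^*}A\nabla\zeta_W\cdot\nabla\varphi\]
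vanish for all $\varphi\in W_0^{1,2}(W^*)$. Then $\|\nabla\zeta_W\|_2\lesssim\|\nabla F\|_{L^2(W)}$. So $\zeta=\sum_W\zeta_W$ belongs to $W_0^{1,2}$, and
\begin{equation}\label{ext}
\|\widetilde\cN(\nabla F+\nabla\zeta)\|_p\lesssim\|\cN(G)\|_p\lesssim\|\nabla f\|_p.
\end{equation}
Given $v\in W^{1,2}_0$, let $v_W$ be the $L^*$-solution in $W^*$ with $v-v_W\in W_0^{1,2}(W^*)$. Its energy on $W^*$ is at most $C$ times that of $v$. Let $v^\sharp$ be equal to $(\fint_{W^*}|\nabla v|^2)^{1/2}$ on each $W$. By Proposition \ref{Pflux},
\[|\mathcal L_W(v)|=|\mathcal L_W(v_W)|=\Big|\int_W(A-\bar A)\nabla F\cdot\nabla v_W\Big|\lesssim\int_W\alpha_1G\,v^\sharp.\]
Sum over $W$ and add \eqref{smooth}. Since $\|\cA(tv^\sharp)\|_{p'}\lesssim\|\cA(t\nabla v)\|_{p'}$, the estimates \eqref{Carl} and \eqref{Lap} and H\"older's inequality yield
\[\Big|\iint A\nabla(F+\zeta)\cdot\nabla v\Big|\lesssim\|\nabla f\|_p\,\|\cA(t\nabla v)\|_{p'}.\]

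Now $z=u_f-F-\zeta$ lies in $W_0^{1,2}$, and $\iint A\nabla u_f\cdot\nabla v=0$. So Theorem \ref{Thdual} and \eqref{ext} give $\|\cN_{1,K}(\nabla u_f)\|_p\lesssim\|\nabla f\|_p$, uniformly in $K$. Let $K\uparrow\R^n_+$ and use the interior $L^1$-$L^2$ reverse H\"older inequality for $\nabla u_f$. \ep

\subsection{The entropy estimate}
From now on we are in one of two cases.
\begin{itemize}
\item[(I)] The gauge is that of Theorem \ref{Th1}, and $\gamma:=|\bd|_A\in CM(M)$.
\item[(II)] The gauge is canonical, and $\gamma:=\alpha_1\in CM(M)$.
\end{itemize}
Let $v>0$ solve $L^*v=0$ in $\R^n_+$, and let $w=\log v$. The Harnack and Caccioppoli inequalities give
\begin{equation}\label{logC}
\fint_{W^*}|t\nabla w|^2\lesssim1.
\end{equation}
In both cases we have
\begin{equation}\label{H}
\int_W|\bd||\nabla w|\lesssim\Big(\int_W\frac{\gamma^2}t\Big)^{1/2}\Big(\int_{W^*}t|\nabla w|^2\Big)^{1/2}.
\end{equation}
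In case (I) this is the Cauchy-Schwarz inequality. In case (II) it follows from \eqref{Abar}, \eqref{can}, Proposition \ref{Pflux} and Harnack's inequality.

Let $\Phi\in C^2(0,\infty)$, and let $\eta$ be Lipschitz with compact support in $\R^n_+$. We claim that
\begin{multline}\label{master}
\Big|\iint\eta\big[\partial_t\Phi(v)+tm\Phi''(v)A\nabla v\cdot\nabla v+\bd\cdot\nabla\Phi(v)\big]\Big|\\
\lesssim\iint t|\nabla\eta||\nabla\Phi(v)|.
\end{multline}
Indeed, put $\Psi=\Phi(v)$ and test the equation with $tm\eta\Phi'(v)$:
\[0=\iint\eta\,tm\Phi''(v)A\nabla v\cdot\nabla v+\iint\eta A\nabla(tm)\cdot\nabla\Psi+\iint tmA\nabla\eta\cdot\nabla\Psi.\]
Here $A\nabla(tm)=e_n+\bd+Z$ with $Z=(\partial_t(t\beta),-\diver_x(t\beta))$. Integration by parts, first for smooth $\Psi$ and then by density, gives
\[\iint\eta Z\cdot\nabla\Psi=\iint t\beta\cdot(\partial_t\Psi\,\nabla_x\eta-\partial_t\eta\,\nabla_x\Psi).\]
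This proves \eqref{master}.

\begin{proposition}\label{Pent}
Let $Q$ be a dyadic cube.
\begin{enumerate}[(i)]
\item In case (I), $\Ent(Q)\le M^2/4+C$.
\item In case (II), $\Ent(Q)\le C(1+M^2)$.
\item In case (I), if $A$ has vanishing oscillation, then $\Ent(Q)\le M^2/4+o(1)$ and $\sigma(Q)=o(1)$ as $|\log\ell(Q)|\to\infty$, uniformly in the position of $Q$.
\end{enumerate}
\end{proposition}

\bp Rescale so that $Q=[0,1]^{n-1}$ and $\omega(Q)=1$. Fix $J$. Let $f=1/k_{Q,J}$ on $Q$ and $f=1$ elsewhere, and let $v(X)=\int f\,d\omega^X$. We must bound $\int_Q\log f$.

The function $w=\log v$ is bounded, and it tends to $\log f$ at each continuity point of $f$. Since $\int_Qf\,d\omega=1$, (E2) gives $v(0,1)\le C$. By Harnack chains,
\begin{equation}\label{wup}
w(x,t)\le C(1+|\log t|)\qquad\text{on }T(Q).
\end{equation}
Let $\chi$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty]$, and be affine in between. With $\delta(x)=\dist(x,\R^{n-1}\setminus Q)$, set
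\[\eta_\tau=\chi(t/\delta(x))\big(1-\chi(t/\tau)\big),\qquad\Sigma=\{(x,t):\delta(x)\le t\le2\delta(x)\}.\]
The function $\eta_\tau$ is supported in $\overline{T(Q)}$ and satisfies $t|\nabla\eta_\tau|\lesssim1$. Its gradient vanishes outside $\Sigma\cup(Q\times[\tau,2\tau])$. As $\tau\to0$,
\[-\iint\eta_\tau\partial_tw=\iint w\,\partial_t\eta_\tau\longrightarrow\int_Q\log f\,dx-\int_Q\fint_{\delta(x)}^{2\delta(x)}w\,dt\,dx.\]
Moreover $\int_Q\int_\tau^{2\tau}|\nabla w|\to0$. Indeed, the averages in \eqref{logC} are bounded, and by Caccioppoli's inequality they tend to $0$ as $W$ approaches a continuity point of $f$. So \eqref{master} with $\Phi=\log$ gives
\begin{equation}\label{entmain}
\int_Q\log f\le\limsup_{\tau\to0}\iint\eta_\tau\big[\bd\cdot\nabla w-tmA\nabla w\cdot\nabla w\big]+C\mathcal E,
\end{equation}
where $\mathcal E=\iint_\Sigma(w^++t|\nabla w|)\,dx\,dt/t$.

There are $O(2^{j(n-2)})$ Whitney cubes at height about $2^{-j}$ for which $W^*$ meets $\Sigma$. By \eqref{logC} and \eqref{wup}, each contributes $O((1+j)2^{-j(n-1)})$ to $\mathcal E$. Hence $\mathcal E\le C$.

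\smallskip
(i) Completing the square gives
\[\bd\cdot\xi-tmA\xi\cdot\xi\le\frac{|\bd|_A^2}{4t}\qquad\text{for all }\xi\in\R^n.\]
Thus $\int_Q\log f\le M^2/4+C\mathcal E$.

\smallskip
(ii) By \eqref{H}, for any $\epsilon>0$,
\[\iint\eta_\tau|\bd||\nabla w|\le\frac{CM^2}\epsilon+\epsilon\sum_W\int_{W^*}t|\nabla w|^2,\]
where the sum is over the cubes on which $\eta_\tau\not\equiv0$. For small $\epsilon$, the cubes with $\eta_\tau\equiv1$ on $W^*$ are absorbed by the negative term in \eqref{entmain}. For the other cubes, $W^*$ meets $\Sigma$ or $Q\times[\tau,2\tau]$, and their total contribution is $O(1)$ by \eqref{logC}.

\smallskip
(iii) Take cubes $Q_i$ with $|\log\ell(Q_i)|\to\infty$ and integers $J_i$. By monotonicity in $J$ we may assume $J_i\to\infty$. Rescale as above. Along a subsequence, the rescaled matrices converge a.e.\ to a constant matrix. By Proposition \ref{Pcomp}, $\omega_i\to dx$ weakly, so $\sigma(Q_i)\to0$.

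The measures $(f_i-1)\,d\omega_i$ on $Q$ have total variation at most $2$. On a fixed dyadic subcube $Q'$, their mass is eventually $|Q'|-\omega_i(Q')$, which tends to $0$. The equicontinuity in (E2) then gives, for every $X$,
\[v_i(X)-1=\int_Q\frac{d\omega_i^X}{d\omega_i}(f_i-1)\,d\omega_i\longrightarrow0.\]
By interior estimates, $w_i\to0$ locally uniformly and in $W^{1,2}_{loc}$. The contribution of each Whitney cube to $\mathcal E_i$ therefore tends to $0$. These contributions have the summable majorant found above, so $\mathcal E_i\to0$. The sequence was arbitrary, so (iii) follows from the bound $M^2/4+C\mathcal E$ obtained in (i). \ep

\subsection{Small Carleson norms}
The additive constants in Proposition \ref{Pent} are too crude when $M$ is small, so we treat that range directly.

\begin{proposition}\label{Psmall}
There is $C_1=C_1(n,\Lambda)\ge1$ with the following property. In cases (I) and (II), if $0<M\le1/C_1$, then $(D_q)_{L^*}$ holds for $q=1+C_1M$.
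\end{proposition}

\bp Let $M\le1$ and $1<q\le2$. Let $f\ge0$ be Lipschitz, compactly supported and nonzero. Let $v$ be the $L^*$-solution with data $f$, and $w=\log v$. With $\theta$ as in (E4), $r=2+n/\theta$ and $\tau>0$, set
\[\psi(s)=\min(s^q,\tau^{q-r}s^r),\qquad I_1=\iint t\psi(v)|\nabla w|^2,\qquad I_2=\int\psi(\cN(v)).\]
Both integrals are finite, by (E4) and because $\nabla v\in L^2$. Note that $\psi(2s)\le2^r\psi(s)$.

\smallskip
\emph{Step 1: a bound on $I_1$.} Let $\Phi''(s)=\psi(s)/s^2$ with $\Phi(0)=\Phi'(0)=0$. Since $\psi(s)/s^q$ is nondecreasing, both $\Phi(s)$ and $s\Phi'(s)$ are at most $\psi(s)/(q-1)$. By \eqref{H}, Harnack's inequality and \eqref{Carl},
\[\iint|\bd||\nabla\Phi(v)|\lesssim\frac M{q-1}(I_1I_2)^{1/2}.\]
By (E4), $\nabla\Phi(v)\in L^1(\R^n_+)$. In \eqref{master}, let $\eta\uparrow1$ with $t|\nabla\eta|$ bounded and tending to $0$ pointwise. Since $\iint\partial_t\Phi(v)=-\int\Phi(f)$, we obtain
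\begin{equation}\label{step1}
(q-1)I_1\lesssim\|f\|_q^q+M(I_1I_2)^{1/2}.
\end{equation}

\emph{Step 2: a bound on $I_2$.} Let $\lambda>0$ and $K\ge1$. Now take a nondecreasing $\Phi$, equal to $0$ on $(0,\lambda]$ and to $1$ on $[e^K\lambda,\infty)$, with $s|\Phi'|+s^2|\Phi''|\lesssim1/K$.

Suppose that $\cN(v)(x)>Ce^K\lambda$, with $C$ large. By Harnack's inequality there is a cube $Q$ centered at $x$, of side $\ell$, such that $v\ge e^K\lambda$ on $2Q\times[\ell,2\ell]$. Use \eqref{master} with $\eta=\eta_1(y)\chi(t/\ell)$, where $\mathbf 1_Q\le\eta_1\le\mathbf 1_{2Q}$ and $|\nabla\eta_1|\lesssim1/\ell$. A cutoff near $t=0$ is removed as in Step 1. The first term is
\[\iint\eta\,\partial_t\Phi(v)=\int\eta_1(1-\Phi(f))\ge|Q\cap\{f\le\lambda\}|.\]
We bound the other terms by \eqref{H}, \eqref{logC} and Harnack's inequality. With $d\nu_\lambda=\mathbf 1_{\{v\ge\lambda/C\}}\,t|\nabla w|^2\,dX$, this gives
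\[|Q|\le|Q\cap\{f>\lambda\}|+\frac CK\big(\nu_\lambda(T(4Q))+|Q|\big).\]
Fix $K=K(n,\Lambda)$ so that the last term is absorbed. The cubes $Q$ have bounded size by (E4). Vitali's lemma, applied to the cubes $4Q$, gives
\[|\{\cN(v)>Ce^K\lambda\}|\lesssim|\{f>\lambda\}|+\nu_\lambda(\R^n_+).\]
Integrating against $d\psi(\lambda)$, we get $I_2\lesssim\|f\|_q^q+I_1$.

\smallskip
Insert this in \eqref{step1}. If $q-1=C_1M$ with $C_1$ large, then $I_1$ is absorbed and $I_2\lesssim\|f\|_q^q/(q-1)$. Letting $\tau\to0$ gives the same bound for $\|\cN(v)\|_q^q$. For signed data, apply this to $|f|$. \ep

\subsection{Proofs of Theorems \ref{Th1} and \ref{Th2}}
By Theorem \ref{ThDR} and (E3), it suffices to show that $\omega\in RH_p$. This follows from any bound on $\fint_Qk_{Q,J}^p$ that is uniform in the dyadic cube $Q$ and in $J$: let $J\to\infty$, and pass to arbitrary cubes by doubling. Since $h(p)\le\frac1{2(p-1)^2}$, the definition of $p_M$ gives
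\begin{equation}\label{pM}
p_M-1\le\sqrt2/M,\qquad p_M-1=p_M\,e^{-1/p_M}\,e^{-M^2/4}.
\end{equation}

Suppose first that $M\le1/C_1$. Proposition \ref{Psmall} gives $\omega\in RH_p$ for $p\le1+1/(C_1M)$. By \eqref{pM}, this covers the ranges of Theorems \ref{Th1}(a) and \ref{Th2}, for $c$ small and $C_0$ large.

Suppose next that $M>1/C_1$. Apply Propositions \ref{Pweight} and \ref{Pent} with $\sigma=(n-1)\log2$. In case (II), we get $\omega\in RH_p$ as soon as $h(p)>CM^2$, which proves Theorem \ref{Th2}. In case (I), it suffices that $h(p)>M^2/4+C$. Here $p_M-1\lesssim e^{-M^2/4}$ by \eqref{pM}, and $h(p)\ge-\log(p-1)-1$. So the condition holds when $p-1<c(p_M-1)$ with $c$ small. This proves Theorem \ref{Th1}(a).

For Theorem \ref{Th1}(b), let $p<p_M$. Choose $\kappa>M^2/4$ and $\sigma>0$ with $\kappa+\sigma<h(p)$. By Proposition \ref{Pent}(iii), there is $j_1$ such that $\Ent(Q)\le\kappa$ and $\sigma(Q)\le\sigma$ whenever $\ell(Q)\notin[2^{-j_1},2^{j_1}]$. On a subcube $Q'$ of $Q$ of generation $i\le J$, we have $k_{Q,J}=k_{Q,i}\,k_{Q',J-i}$. Thus $k_{Q,J}$ is a product of at most three factors, corresponding to the large, intermediate and small scales. The middle factor is at most $2^{(n-1)(2j_1+2)}$. Apply Proposition \ref{Pweight} first to the small scales and then to the large ones. This bounds $\fint_Qk_{Q,J}^p$ uniformly. \ep

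\section{Optimality}\label{S4}

We take $n=2$. In higher dimensions, we let the coefficients depend only on $(x_1,t)$, and we complete the matrix by a scalar diagonal block. Then $U$ is unchanged, $\omega$ becomes a product with the Lebesgue measure, and the Carleson norms of functions of $(x_1,t)$ are unchanged.

\subsection{Failure at the critical exponent}

\begin{proposition}\label{Pblock}
Let $p>p_M$, $0<\epsilon<1/2$ and $R>0$. There is $\varphi\in C_0^\infty((0,1)^2)$, with $|\varphi|+t|\nabla\varphi|\le\epsilon$ and $t\nabla\varphi\in CM(M)$, and there is a set $E\subset[0,1]$ of positive length, with the following property. For every $a:\R^2_+\to[1/2,2]$ equal to $e^\varphi$ on $(0,1)^2$, the measure $\omega$ of $-\diver a\nabla$ satisfies
\[\omega(E)\ge R\,|E|^{1/p'}\omega([0,1]).\]
\end{proposition}

\bp Since $4h(p)<M^2$, we can fix $s>\log p'$ with $4(s-1+e^{-s})<M^2$. Constants may now depend on $s$. We shall choose large integers $D$, $N$, $i$, $J$, in this order.

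\smallskip
\emph{Step 1: a random walk.} Set
\[\rho=e^{-s/D},\qquad b=\frac\rho{1+\rho},\qquad P=\frac{1-\rho^D}{1-\rho^{D+1}}.\]
Consider a walk $Z_j$ with $Z_0=0$ and independent steps $\pm1$. Stop it at the first time $\tau$ at which the drawdown $\max_{l\le j}Z_l-Z_j$ equals $D$. By the gambler's ruin formula, the walk reaches level $i$ before $\tau$ with probability $P^i$ if up-steps have probability $1-b$. If they have probability $b$, it does so with probability $(\rho P)^i$.

In the second case, Wald's identity gives $(1-2b)\mathbb E\tau=D-\rho P/(1-\rho P)$. As $D\to\infty$,
\[D(1-P)\to\frac{se^{-s}}{1-e^{-s}},\qquad D(1-\rho P)\to\frac s{1-e^{-s}}.\]
Therefore, with $\mathsf e=4(1+1/D)(1-2b)s/D$,
\begin{equation}\label{limits}
\mathsf e\,\mathbb E\tau\to4(s-1+e^{-s})<M^2,\qquad\frac{\log P}{\log(\rho P)}\to e^{-s}<\frac1{p'}.
\end{equation}
Note that $\mathsf e\lesssim D^{-2}$.

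\smallskip
\emph{Step 2: one layer.} Let $g_0$ be $1$-periodic, equal to $1/\rho$ on $[0,b)$ and to $\rho$ on $[b,1)$. It has mean $1$, and
\[\int_0^bg_0=1-b,\qquad-\int_0^1\log g_0=(1-2b)s/D.\]
Multiply $g_0-1$ by a number slightly larger than $1$, and mollify. This produces a smooth periodic $g$ of mean $1$ such that
\[|g-1|\lesssim1/D,\qquad\int_0^bg>1-b,\qquad-4\int_0^1\log g<\mathsf e.\]
Let $H$ be the bounded harmonic extension of $g$. The field $H^2\nabla(t/H)=He_2-t\nabla H$ is divergence free. So the coefficient $H^2$ has $U=t/H$ and $d\omega=g\,dx$. Since $\Delta\log H=-|\nabla\log H|^2$, integration by parts gives
\[\int_0^1\!\int_0^\infty|\nabla\log H^2|^2\,t\,dt\,dx=-4\int_0^1\log g.\]

Take smooth cutoffs $\xi$ and $\zeta_N$ with values in $[0,1]$. The function $\xi$ is supported in $(-1/3,1/3)$ and equals $1$ near $0$. The function $\zeta_N$ is supported in $(0,N)$, equals $1$ on $[\sqrt N,N-\sqrt N]$, and satisfies $|\zeta_N'|\le2/\sqrt N$. Set
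\[\phi_N(x,t)=\zeta_N(x)\,\xi\Big(\frac{\log t}{\log N}\Big)\log H^2(x,t).\]
The terms of $t\nabla\phi_N$ in which a cutoff is differentiated belong to $CM(CD^{-1}(\log N)^{-1/2})$. As $H-1$ is a harmonic function bounded by $C/D$, we have $t|\nabla H|\lesssim1/D$ and $t\nabla H\in CM(C/D)$. So, for large $N$,
\begin{equation}\label{layer}
|\phi_N|+t|\nabla\phi_N|\lesssim\frac1D,\quad t\nabla\phi_N\in CM\Big(\frac CD\Big),\quad\iint t|\nabla\phi_N|^2\le\mathsf eN.
\end{equation}

\emph{Step 3: the coefficient.} Starting from $[0,1]$, cut each interval $I$ into $N$ equal \emph{cells}. Cut each cell into a left part of proportion $b$, labelled $+1$, and a right part, labelled $-1$. These $2N$ intervals are the children of $I$. Under the Lebesgue measure, the successive labels of a point are the steps of the walk $Z_j$ with up-probability $b$.

Call an interval $I$ of generation $j$ \emph{active} if $j<\min(\tau,J)$ on $I$. If $x_I$ is the left endpoint of $I$, set
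\[\varphi_I(x,t)=\phi_N\Big(\frac{N(x-x_I)}{|I|},\frac{Nt}{|I|}\Big),\qquad\varphi=\sum_{I\text{ active}}\varphi_I.\]
The support of $\varphi_I$ lies in $I\times(N^{-4/3}|I|,N^{-2/3}|I|)$, and the children of $I$ have length at most $|I|/N$. So the supports are disjoint, and $|\varphi|+t|\nabla\varphi|\le\epsilon$ for large $D$. Also $\iint t|\nabla\varphi_I|^2\le\mathsf e|I|$.

Let $\Delta$ be any interval. The expected remaining lifetime of the walk is largest when the drawdown is $0$. Hence the active intervals contained in a given active $I$ have total length at most $|I|\,\mathbb E\tau$. So the active $I\subset\Delta$ contribute at most $\mathsf e\,\mathbb E\tau\,|\Delta|$ to $\iint_{T(\Delta)}t|\nabla\varphi|^2$.

Any other $I$ that contributes contains an endpoint of $\Delta$ in its interior, and satisfies $|I|<N^{4/3}|\Delta|$. Such intervals form two nested chains, along which lengths decrease by a factor at least $N$. By \eqref{layer}, each contributes $O(D^{-2}\min(|I|,|\Delta|))$. By \eqref{limits}, for large $D$,
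\[\iint_{T(\Delta)}t|\nabla\varphi|^2\le(\mathsf e\,\mathbb E\tau+CD^{-2})|\Delta|\le M^2|\Delta|.\]

\emph{Step 4: the elliptic measure.} Let $I^+$ be the union of the children of $I$ labelled $+1$. We claim that for $N$ large, independently of $J$ and $a$,
\begin{equation}\label{bias}
\omega(I^+)\ge(1-b)\,\omega(I)\qquad\text{for every active }I.
\end{equation}
Take a cell of $I$ at distance at least $2|I|/\sqrt N$ from the endpoints of $I$, and rescale it to $[0,1]$. The rescaled coefficient equals $H^2$ on rectangles that depend only on $N$ and exhaust $\R^2_+$ as $N\to\infty$. Apply Proposition \ref{Pcomp} to an arbitrary sequence of such cells. It shows that the $\omega$-proportion of the left part of the cell tends, uniformly, to $\int_0^bg>1-b$. The remaining cells lie in two subintervals of $I$ of length $3|I|/\sqrt N$. By doubling, they carry a proportion $o(1)$ of $\omega(I)$. This proves \eqref{bias}.

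Let $E$ be the set where the walk reaches level $i$ by time $\min(\tau,J)$. Then $|E|\le(\rho P)^i$. Now consider the probability $\omega/\omega([0,1])$ on $[0,1]$. By \eqref{bias}, up to time $\min(\tau,J)$ the steps can be coupled so as to dominate independent steps with up-probability $1-b$. Raising the steps raises the walk and lowers its drawdown. So $\omega(E)\ge\frac12P^i\,\omega([0,1])$ once $J$ is large in terms of $i$. By \eqref{limits}, $P>(\rho P)^{1/p'}$ for large $D$, and it remains to take $i$ large. \ep

\noindent{\em Proof of Theorem \ref{Th3}(a):} We may assume $\epsilon<1/2$. For $j\ge1$, apply Proposition \ref{Pblock} with parameters $p_M+1/j$, $\epsilon/j$ and $R=j$. Transplant the resulting function to $T(I_j)$, where $I_j=[2^{-j},2^{-j}+2^{-j-3}]$, and let $\log a$ be the sum of these functions. Then $a$ has the stated regularity, boundary values and pointwise bounds.

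If $\Delta$ meets at most one $I_j$, the Carleson bound on $T(\Delta)$ is already known. Otherwise, let $j$ be the smallest index such that $\Delta$ meets $I_j$. Then $|\Delta|\ge2^{-j-2}=\sum_{l\ge j}|I_l|$, and the $l$-th block has mass at most $M^2|I_l|$. So $t\nabla\log a\in CM(M)$.

Theorem \ref{Th1}(b) gives $(R_p)_L$ for $p<p_M$. Suppose that $(R_p)_L$ held for some $p\ge p_M$. By (E3) and Gehring's lemma, $\omega\in RH_r$ for some $r>p_M$. Then $\omega(E)/\omega(I_j)\le C(|E|/|I_j|)^{1/r'}$ for all $j$ and all $E\subset I_j$. For large $j$, this contradicts Proposition \ref{Pblock}. \ep

\subsection{The role of the ellipticity}\

\noindent{\em Proof of Theorem \ref{Th3}(b):} In polar coordinates $(r,\vartheta)$, let $a=1+\sin^2\vartheta$. Let $y>0$ be the first Dirichlet eigenfunction of $-(ay')'=\mu^2ay$ on $(0,\pi)$, with $\mu>0$. Testing the Rayleigh quotient with $\sin\vartheta$ gives $\mu^2\le5/7$, so $1-\mu>1/7$. The function $U=r^\mu y(\vartheta)$ solves $\diver a\nabla U=0$.

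For $k\ge1$, set $A(x,t)=a(kx,t)\operatorname{diag}(k^{-2},1)$. Since $|\nabla A(X)|\le C_k/|X|$, this is a weak-DKP matrix. The function in (E1) is $U(kx,t)$, so $d\omega=c|x|^{\mu-1}dx$. This density is not in $L^7_{loc}$, and $(R_7)_L$ fails. In the gauge $(1/a(kx,t),0)$, however,
\[|\bd|_A^2=t^2|(\nabla\log a)(kx,t)|^2\le\frac{t^2}{k^2x^2+t^2}.\]
Integrating over $x\in\R$ shows that $|\bd|_A\in CM(\sqrt{\pi/k})$. Take $k$ large. \ep

\subsection{Oscillation below $L^1$}\

\noindent{\em Proof of Theorem \ref{Th3}(c):} As in \cite{CFK81}, we pull back the Laplacian by a map with singular boundary values. Our map is conformal outside thin strips.

For small $c>0$, let $\nu$ be the Riesz product $\prod_{j\ge1}(1+cj^{-1/2}\cos(2\pi4^jx))$. It is a singular measure on $\R$ \cite[Ch.~V, \S7]{Zyg}. Let $G$ be its primitive with $G(0)=0$. For a dyadic interval $I$ with left endpoint $x_I$, set
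\[\lambda_I=\frac{\nu(I)}{|I|},\qquad\delta_I=\Big(1+\log^+\frac1{|I|}\Big)^{-1/2},\qquad S_I=I\times[|I|,2|I|],\]
and $\Psi_I(x,t)=(G(x_I)+\lambda_I(x-x_I),\lambda_It)$. For $|I|\ge1/4$, $\Psi_I$ is the identity.

If $4^{-j-1}\le|I|<4^{-j}$, then $\lambda_I$ is an average over $I$ of the $j$-th partial product, because the tail is $4^{-j-1}$-periodic with mean $1$. That partial product varies by a factor $1+O(cj^{-1/2})$ on intervals of length $O(4^{-j})$. It differs from the next partial product by a factor of the same form. Hence $|\lambda_I-\lambda_{I'}|\lesssim c\delta_I\lambda_I$ when $S_I$ and $S_{I'}$ touch. In that case $I$ and $I'$ share an endpoint $z$, and $\Psi_I(z,0)=\Psi_{I'}(z,0)$. So $|\Psi_I-\Psi_{I'}|\lesssim c\delta_I\lambda_I|I|$ on $S_I$.

Let $\theta_I\ge0$ be a smooth partition of unity, with $\theta_I$ supported within distance $\delta_I|I|/10$ of $S_I$ and $|\nabla\theta_I|\lesssim(\delta_I|I|)^{-1}$. Put $(\Psi^1,\Psi^2)=\Psi=\sum\theta_I\Psi_I$. On $S_I$ we have $D\Psi=\lambda_I(\mathrm{Id}+O(c))$. Moreover $D\Psi=\lambda_I\,\mathrm{Id}$ outside a subset of $S_I$ of proportion $O(\delta_I)$. So, for small $c$, the matrix
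\[A=(\det D\Psi)\,(D\Psi)^{-1}(D\Psi)^{-T}\]
is symmetric and uniformly elliptic. Its oscillation $\alpha_q$ vanishes for large $t$ and is $O(|\log t|^{-1/(2q)})$ as $t\to0$. Thus $\alpha_q\in CM$ for every $q<1$.

Finally, $A\nabla\Psi^2=(-\partial_t\Psi^1,\partial_x\Psi^1)$ is divergence free, $\Psi^2>0$, and $\Psi(x,t)\to(G(x),0)$ uniformly as $t\to0$. So $U=\Psi^2$, and (E1) gives
\[\int\varphi\,d\omega=\lim_{t\to0}\int\varphi(x,t)\,\partial_x\Psi^1(x,t)\,dx=\int\varphi\,d\nu.\]
Hence $\omega$ is singular, and $(R_p)_L$ fails for every $p$ by (E3). \ep

\begin{thebibliography}{KKPT00}

\bibitem[AY79]{AY79} J. Az\'ema, M. Yor, \emph{Une solution simple au probl\`eme de Skorokhod}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, 1979.

\bibitem[BES]{BES} S. Bortz, M. Egert, O. Saari, \emph{Carleson conditions for weights: the quantitative small constant case}, arXiv:2107.14217.

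\bibitem[BTZ23]{BTZ23} S. Bortz, T. Toro, Z. Zhao, \emph{Elliptic measures for Dahlberg-Kenig-Pipher operators: asymptotically optimal estimates}, Math. Ann. 385 (2023).

\bibitem[CFK81]{CFK81} L. Caffarelli, E. Fabes, C. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981).

\bibitem[DFM23]{DFM23} Z. Dai, J. Feneuil, S. Mayboroda, \emph{Carleson perturbations for the regularity problem}, Rev. Mat. Iberoam. 39 (2023).

\bibitem[DLM22]{DLM22} G. David, L. Li, S. Mayboroda, \emph{Carleson measure estimates for the Green function}, Arch. Ration. Mech. Anal. 243 (2022).

\bibitem[DHP23]{DHP23} M. Dindo\v s, S. Hofmann, J. Pipher, \emph{Regularity and Neumann problems for operators with real coefficients satisfying Carleson conditions}, J. Funct. Anal. 285 (2023).

\bibitem[DPP07]{DPP07} M. Dindo\v s, S. Petermichl, J. Pipher, \emph{The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. 249 (2007).

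\bibitem[DPR17]{DPR17} M. Dindo\v s, J. Pipher, D. Rule, \emph{Boundary value problems for second-order elliptic operators satisfying a Carleson condition}, Comm. Pure Appl. Math. 70 (2017).

\bibitem[DK17]{DK17} H. Dong, S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017).

\bibitem[FKP91]{FKP91} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).

\bibitem[Fen]{Fen} J. Feneuil, \emph{An alternative proof of the solvability of the $L^p$-regularity problem for Dahlberg-Kenig-Pipher operators on $\R^n_+$}, arXiv:2310.00645.

\bibitem[Fen23]{Fen23} J. Feneuil, \emph{The Green function with pole at infinity applied to the study of the elliptic measure}, Anal. PDE 16 (2023).

\bibitem[FLM24]{FLM} J. Feneuil, L. Li, S. Mayboroda, \emph{Green functions and smooth distances}, Math. Ann. 389 (2024).

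\bibitem[JK82]{JK82} D. Jerison, C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982).

\bibitem[Kaz94]{Kaz94} N. Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, 1994.

\bibitem[Ken94]{Ken94} C. Kenig, \emph{Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conf. Ser. Math. 83, 1994.

\bibitem[KKPT00]{KKPT00} C. Kenig, H. Koch, J. Pipher, T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000).

\bibitem[KP95]{KP95} C. Kenig, J. Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients: Part II}, Duke Math. J. 81 (1995).

\bibitem[KP01]{KP01} C. Kenig, J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001).

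\bibitem[MM81]{MM81} L. Modica, S. Mortola, \emph{Construction of a singular elliptic-harmonic measure}, Manuscripta Math. 33 (1980/81).

\bibitem[MPT25]{MPT} M. Mourgoglou, B. Poggi, X. Tolsa, \emph{Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, J. Eur. Math. Soc. (2025).

\bibitem[She07]{Shen07} Z. Shen, \emph{A relationship between the Dirichlet and regularity problems for elliptic equations}, Math. Res. Lett. 14 (2007).

\bibitem[Vas04]{Vas04} V. Vasyunin, \emph{The exact constant in the inverse H\"older inequality for Muckenhoupt weights}, St. Petersburg Math. J. 15 (2004).

\bibitem[Zyg59]{Zyg} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Vol. I, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
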